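\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.74,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tX}{\tilde X}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Complexity of Mean Field Games with Common Noise}
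\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of computing an $\eps$-equilibrium of a mean field game with common noise, assuming no monotonicity, no uniqueness and no regularity of the master equation. On the $d$-dimensional torus, for couplings that are $C^s$ in space and Lipschitz in the measure, the optimal cost is $\exp(\eps^{-\Theta(d/s)})$. The upper bound comes from a backward induction on the Fourier coefficients of the measure, whose cost is quasi-polynomial for analytic data.

The lower bound applies to every randomized algorithm, already in dimension one, with a fixed horizon and fixed bounds on the data. The problem is also PSPACE-hard. Without common noise, the same class of games is solved at polynomial cost.
\end{abstract}

\section{Introduction}

Our subject is the numerical solution of mean field games whose master equation reads
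\begin{equation}\label{eq master}
\begin{split}
&\partial_t\mathcal U+(1+\tfrac{\sigma^2}2)\Delta_x\mathcal U-\tfrac12|D_x\mathcal U|^2+F(t,x,m)
+\tfrac{\sigma^2}2\iint\operatorname{Tr}[\partial^2_{\mu\mu}\mathcal U](v,v')\,m(dv)\,m(dv')\\
&\quad+\int\Big[(1+\tfrac{\sigma^2}2)\dv_v\partial_\mu\mathcal U(v)+\sigma^2\dv_x\partial_\mu\mathcal U(v)-\partial_\mu\mathcal U(v)\cdot D_x\mathcal U(t,v,m)\Big]m(dv)=0,
\end{split}
\end{equation}
with $\mathcal U(T,\cdot)=G$. Here $x$ lies in the torus $\T^d$, $m$ is a probability measure on $\T^d$, and $\sigma$ is the intensity of a noise $B$ shared by all the players; see \cite{CDLL}. The characteristics of \eqref{eq master} form a forward-backward system of McKean--Vlasov type,
\[
dX_t=-Y_t\,dt+\sqrt2\,dW_t+\sigma\,dB_t,\qquad dY_t=-D_xF(t,X_t,\mu_t)\,dt+dM_t,\qquad Y_T=D_xG(X_T,\mu_T),
\]
where $M$ is a martingale and $\mu_t$ is the law of $X_t$ given the common information.

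Chassagneux, Crisan and Delarue \cite{CCD} proposed a scheme for such systems, without common noise, which converges on any time horizon. They assume that the master equation has a classical solution with bounded derivatives. Their scheme runs on a tree, so its cost is exponential in the number of time steps. They set aside grids on the space of measures as intractable, and they attribute the high cost to the infinite dimension of the problem. Two questions remain. Can one dispense with the regularity of $\mathcal U$, which generally fails without monotonicity? And is the exponential cost due to the method or to the problem?

The later convergence rates that we know for general horizons rely on monotonicity or on a regular decoupling field. Bertucci and Cecchin \cite{BC} discretize monotone master equations. Meynard \cite{Mey} analyses extragradient methods for monotone systems, including common noise. M\'esz\'aros and Osborne \cite{MO} treat displacement monotone first order games. Without monotonicity, Carmona, Delarue and Lacker \cite{CDL} obtain weak equilibria by discretization and compactness, with no rate, and \.I\c seri and Zhang \cite{IZ} establish dynamic programming for the set of equilibrium values. On the side of hardness, Yardim, Goldman and He \cite{YGH} show that discrete-time games are PPAD-complete when the finite state space is part of the input. We know of no earlier lower bound for a diffusion model whose dimension, horizon, viscosity and regularity bounds are all fixed.

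We answer both questions for the games behind \eqref{eq master}. Let $Q(\eps)$ be the number of evaluations of the data needed to compute the cost of some $\eps$-equilibrium. For couplings that are $C^s$ in $x$ and Lipschitz in $m$, with $s\ge d+1$ and a large enough fixed bound, Theorem \ref{th main} gives
\[
\exp\big(\eps^{-c_0d/s}\big)\le Q(\eps)\le\exp\big(\eps^{-9d/s}\big)\quad\text{if }\sigma>0,\qquad\qquad Q(\eps)\le\eps^{-C}\quad\text{if }\sigma=0,
\]
where $c_0>0$ is an absolute constant. So a grid on the space of measures solves all these games, and it is optimal up to a constant factor in $\log\log Q$. The exponential cost is real, and the common noise is responsible for it.

The algorithm rounds the next state of the population at random. This makes the continuation value continuous in that state, so every time step has a fixed point. Public randomization is classical in dynamic games \cite{HRR}, and fixed points of randomly rounded forecasts appear in the theory of calibration \cite{KF}.

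The lower bound rests on the following mechanism. Fourier modes of the population can store forecasts made by the players, but diffusion and the regularity of $F$ make these signals very weak. One mode close to resonance can restore one signal. With common noise, this mode restores a different signal in each scenario, and the expectations of the players collect all of them. Every equilibrium then carries out a long dynamic program. We take this program to be a game against nature \cite{Pap}, built either from Shamir's secret sharing \cite{Sh79} or from the interactive proof for PSPACE \cite{Sh92,Shen}.

Section \ref{se algo} contains the main statements and the algorithm. Section \ref{se conv} proves the upper bounds and Section \ref{se lower} the lower bounds. A regularity estimate is postponed to the appendix.

\section{An algorithm for games with common noise}\label{se algo}

We equip $\T^d=(\mathbb R/2\pi\Z)^d$ with the normalized Lebesgue measure and identify densities with measures. Fix $T>0$ and $\sigma\ge0$. A \emph{set-up} consists of two independent filtrations. The common one, $(\cG_t)$, carries a $d$-dimensional Brownian motion $B$. The private one, $(\cH_t)$, carries a $d$-dimensional Brownian motion $W$ and an $\cH_0$-measurable variable $X_0$ of law $m_0$. A \emph{control} is a $(\cG_t\vee\cH_t)$-progressively measurable process $\beta$ with $\|\beta\|^2:=\E\int_0^T|\beta_t|^2dt<\infty$. We let
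\begin{gather*}
\tX^\beta_t=X_0+\int_0^t\beta_u\,du+\sqrt2\,W_t,\qquad X^\beta_t=\tX^\beta_t+\sigma B_t,\\
J(\beta,\mu)=\E\Big[\int_0^T\big(\tfrac12|\beta_t|^2+F(t,X^\beta_t,\mu_t)\big)dt+G(X^\beta_T,\mu_T)\Big].
\end{gather*}
A control $\alpha$, on some set-up, is an \emph{$\eps$-equilibrium} if the flow $\mu_t=\mathrm{Law}(X^\alpha_t\,|\,\cG_T)$ satisfies
\[
J(\alpha,\mu)\le J(\beta,\mu)+\eps\qquad\text{for every control }\beta .
\]
Its \emph{cost} is $J(\alpha,\mu)$. The filtration $(\cG_t)$ may be larger than that of $B$, as for the weak equilibria of \cite{CDL}. Strong equilibria are a special case.

\medskip
\noindent\textbf{Assumptions.} For an integer $s\ge2$, put $\|\varphi\|_s=\sum_{|a|\le s}\|\partial^a\varphi\|_\infty/a!$. For $s=\omega$, the analytic case, the sum runs over all multi-indices. Let $\mathcal W_1$ be the $1$-Wasserstein distance.

\smallskip
\noindent - $(H_s)$: The norms $\|m_0\|_s$, $\|F(t,\cdot,m)\|_s$ and $\|G(\cdot,m)\|_s$ are at most $L$, and
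\[
\|F(t,\cdot,m)-F(t',\cdot,m')\|_s+\|G(\cdot,m)-G(\cdot,m')\|_s\le L\big(|t-t'|+\mathcal W_1(m,m')\big).
\]

An algorithm knows $(d,s,T,\sigma,L)$. It may evaluate $F(t,x,m)$, $G(x,m)$ and $m_0(x)$ at adaptively chosen arguments. For all data satisfying $(H_s)$, it must return, with probability at least $2/3$, a number within $\eps$ of the cost of \emph{some} $\eps$-equilibrium. This number stands in for $\int\mathcal U(0,x,m_0)\,m_0(dx)$. We call $Q(\eps)$ the smallest worst-case number of evaluations with which a randomized algorithm can do so.

\begin{theorem}\label{th main}
There are an absolute constant $c_0>0$ and a number $L_0=L_0(T)$ such that the following holds for $\eps$ small enough. The threshold on $\eps$ and the constants $c,C>0$ depend on $(d,s,T,\sigma,L)$.
\begin{enumerate}
\item If $\sigma>0$, $L\ge L_0$ and $s\ge d+1$ is an integer, then
\[\exp\big(\eps^{-c_0d/s}\big)\le Q(\eps)\le\exp\big(\eps^{-9d/s}\big).\]
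\item If $\sigma>0$, $L\ge L_0$ and $s=\omega$, then $Q(\eps)\le\exp\big(C\log^{d+1}(1/\eps)\big)$. If also $d\ge2$, then $Q(\eps)\ge\exp\big(c\log^{(d+2)/3}(1/\eps)\big)$.
\item If $\sigma=0$, then $Q(\eps)\le\eps^{-C}$.
\end{enumerate}
The upper bounds hold for every $L$. They are achieved by deterministic algorithms, and they also bound the number of operations on real numbers.
\end{theorem}

The obstruction remains when the coupling is given explicitly.

\begin{corollary}\label{co pspace}
Fix $d\ge1$, an integer $s\ge2$, rational numbers $T,\sigma>0$ and $L\ge L_0$. It is PSPACE-hard to compute the cost of some $\eps$-equilibrium to within $\eps$. This holds with $1/\eps$ written in unary and with $F$ given as a polynomial-time computable function of $t$, $x$ and finitely many Fourier coefficients of $m$.
\end{corollary}

\begin{remark}
In the hard games, all $\eps$-equilibria have nearly the same cost, so the difficulty is not one of selection. The constants in the exponents of Theorem \ref{th main} are not sharp. The hard couplings are Lipschitz in $m$, as are the coefficients in \cite{CCD}. We do not treat classes with uniform bounds on higher derivatives in $m$.
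\end{remark}

\subsection{Description}

We work in the frame that moves with $\sigma B$. Let $h=T/K$ be a time step, $t_j=jh$, and $P_t=e^{t\Delta}$. The state of the scheme is a pair $(b,z)$, where $b$ approximates $\sigma B$ and $z$ approximates the density of $\tX$.

The component $b$ lies in the finite subgroup $\Gamma$ of $\T^d$ of mesh $2\pi/K^2$. We denote by $\nu$ the law of the point of $\Gamma$ nearest to $\sigma B_h$.

For the component $z$, fix an integer $N$. Let $\cQ$ be the set of real trigonometric polynomials of mean $1$, with frequencies $|k|_\infty\le N$, whose other coefficients have real and imaginary parts in $[-1,1]$. It is a cube of dimension $n=(2N+1)^d-1$. The $L^2$-projection $\Pi$ onto $\cQ$ is $1$-Lipschitz, and it acts on probability densities by truncating the Fourier series. Let $\cZ\subset\cQ$ be the grid of mesh $1/(nK^2)$. Its cells have $L^2$-diameter at most $Ch^2$. For $y\in\cQ$, the multilinear interpolation weights $\varpi(y,\cdot)$ form a probability on the vertices of a cell containing $y$.

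A function $z$ of mean $1$ is turned into a density by $\pi(z)=z^+/\int z^+$. The map $\pi$ is $2$-Lipschitz in $L^1$ and fixes densities. We set
\[
F_j(b,z)(x)=F\big(t_j,x+b,\pi(z)(\cdot-b)\big),\qquad V_K(b,z)(x)=G\big(x+b,\pi(z)(\cdot-b)\big),
\]
and
\[
\Phi(z,V)=e^{-V/2}\,P_h\Big(\frac{z}{P_he^{-V/2}}\Big).
\]
By the Cole--Hopf transformation, $v_t=-2\log P_{h-t}e^{-V/2}$ solves $\partial_tv+\Delta v=\frac12|Dv|^2$ on $[0,h]$ with $v_h=V$. Moreover, $\Phi(z,V)$ is the value at time $h$ of the solution of $\partial_tm=\Delta m+\dv(m\,Dv)$ started from $z$.

\medskip
\noindent\textbf{Full algorithm.} For $j=K-1,\dots,0$ and for each $(b,z)\in\Gamma\times\cZ$:
\begin{enumerate}
\item With the notation $\bar V^y=\sum_{b',z'}\nu(b')\,\varpi(y,z')\,V_{j+1}(b+b',z')$, find $y=y_j(b,z)\in\cQ$ such that
\begin{equation}\label{eq fp}
\big\|\Pi\,\Phi(z,\bar V^y)-y\big\|_2\le h^2 .
\end{equation}
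\item For this $y$, set $V_j(b,z)=hF_j(b,z)-2\log P_he^{-\bar V^y/2}$.
\end{enumerate}
Pick $z_0\in\cZ$ within $Ch^2$ of $\Pi m_0$, and return $\mathsf v=\int V_0(0,z_0)\,m_0$.

\medskip
The map $y\mapsto\Pi\Phi(z,\bar V^y)$ is continuous from $\cQ$ to itself, so \eqref{eq fp} has a solution by Brouwer's theorem. Any solution will do.

\section{Convergence analysis}\label{se conv}

In this section, $C$ depends only on $(d,s,T,\sigma,L)$.

\subsection{Error of the scheme}

The table $(y_j)$ defines a control as follows. Let $U_1,\dots,U_K$ be independent uniform variables, independent of $B$. Let $\cG_t$ be generated by $B$ up to time $t$ and by the $U_j$ with $t_j\le t$. Start from $(b_0,z_0)$ with $b_0=0$. At time $t_{j+1}$, add to $b_j$ the point of $\Gamma$ nearest to $\sigma(B_{t_{j+1}}-B_{t_j})$, and use $U_{j+1}$ to draw $z_{j+1}$ from $\varpi(y_j(b_j,z_j),\cdot)$. Put
\[
\bar V_j=\E\big[V_{j+1}(b_{j+1},z_{j+1})\,\big|\,\cG_{t_j}\big],\qquad v_t=-2\log P_{t_{j+1}-t}\,e^{-\bar V_j/2}\quad(t_j<t<t_{j+1}),
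\]
and $v_{t_j}=V_j(b_j,z_j)$. Note that $\bar V_j$ is the function $\bar V^y$ selected by the algorithm at $(b_j,z_j)$.

The control is $\alpha_t=-Dv_t(\tX^\alpha_t)$. We write $\tmu_t$ for the density of $\tX^\alpha_t$ given $\cG_T$. By Lemma \ref{le reg} in the appendix, $Dv$ and $D^2v$ are bounded by $C$, and
\begin{equation}\label{eq tail}
\|\tmu_t-\Pi\tmu_t\|_2\le h^2\quad\text{for}\quad N=\lceil Ch^{-2/(s-1)}\rceil,\quad\text{or}\quad N=\lceil C\log(1/h)\rceil\ \text{ if }s=\omega .
\end{equation}

\begin{proposition}\label{pr error}
For this choice of $N$, the control $\alpha$ is a $C\sqrt h$-equilibrium, and its cost is within $C\sqrt h$ of $\mathsf v$.
\end{proposition}

\begin{proof}
\emph{First Step.} We check that the state of the scheme tracks the population. We have $\tmu_{t_{j+1}}=\Phi(\tmu_{t_j},\bar V_j)$. Solutions of the Fokker--Planck equation satisfy $\frac d{dt}\|m\|_2^2\le\frac12\|Dv\|_\infty^2\|m\|_2^2$, so the linear map $\Phi(\cdot,\bar V_j)$ has norm at most $e^{Ch}$ on $L^2$. By \eqref{eq fp}, \eqref{eq tail} and the size of the cells,
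\[
\|z_{j+1}-\tmu_{t_{j+1}}\|_2\le e^{Ch}\|z_j-\tmu_{t_j}\|_2+Ch^2 .
\]
Hence $\|z_j-\tmu_{t_j}\|_2\le Ch$ for all $j$, whatever the outcome of the draws. Moreover $b_j$ is within $Ch$ of $\sigma B_{t_j}$, and $\mathcal W_1(\tmu_t,\tmu_{t_j})\le C\sqrt h$ on $[t_j,t_{j+1}]$. Define
\[
\hat J(\beta)=\tfrac12\|\beta\|^2+\E\Big[h\sum_{j<K}F_j(b_j,z_j)(\tX^\beta_{t_j})+V_K(b_K,z_K)(\tX^\beta_T)\Big].
\]
Then $(H_s)$ gives, for every control $\beta$,
\begin{equation}\label{eq nominal}
|J(\beta,\mu)-\hat J(\beta)|\le C\sqrt h\,(1+\|\beta\|).
\end{equation}

\emph{Second Step.} Say that $\beta$ is \emph{delayed} if it is adapted to $\cG_{t_j}\vee\cH_t$ on each interval $(t_j,t_{j+1}]$. Then $\tX^\beta_{t_{j+1}}$ is $\cG_{t_j}\vee\cH_T$-measurable, so that
\[
\E\,V_{j+1}(b_{j+1},z_{j+1})(\tX^\beta_{t_{j+1}})=\E\,\bar V_j(\tX^\beta_{t_{j+1}}).
\]
Applying It\^o's formula to $v$ on each interval and summing, we get
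\[
\hat J(\beta)=\mathsf v+\tfrac12\,\E\int_0^T\big|\beta_t+Dv_t(\tX^\beta_t)\big|^2dt .
\]
Thus $\hat J(\beta)\ge\mathsf v$, with equality for the delayed control $\alpha$.

\emph{Third Step.} Given any control $\beta$, the control $\beta'_t=\beta_{t-h}\mathbf 1_{t>h}$ is delayed. It satisfies $\|\beta'\|\le\|\beta\|$ and $\E|\tX^{\beta'}_t-\tX^\beta_t|\le\sqrt h\|\beta\|$. Hence
\[
\hat J(\beta)\ge\hat J(\beta')-C\sqrt h\|\beta\|\ge\mathsf v-C\sqrt h\|\beta\| .
\]
Since $F$ and $G$ are bounded, only controls with $\|\beta\|\le C$ can improve on $\alpha$. We conclude by \eqref{eq nominal}.
\end{proof}

\subsection{Cost of the implemented scheme}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th main}(1)--(2)]
By the maximum principle, the functions $V_j(b,z)$ are bounded and Lipschitz, with constant $L(1+T)$. Averaging and the map $V\mapsto-2\log P_he^{-V/2}$ are $1$-Lipschitz in the supremum norm, so numerical errors on the $V_j$ only add up. On bounded sets, $\Phi(z,\cdot)$ is $Cn$-Lipschitz from $L^\infty$ to $L^2$.

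Store all functions on a spatial grid of mesh $(nK)^{-C}$, and replace all integrals by Riemann sums. This computes the left side of \eqref{eq fp} to within $h^2/8$, and $\mathsf v$ to within $h$. The left side of \eqref{eq fp} is $(nK)^C$-Lipschitz in $y$ and vanishes somewhere. An exhaustive search over $(nK)^{Cn}$ points of $\cQ$ therefore finds a $y$ whose computed residual is at most $h^2/2$. This $y$ satisfies \eqref{eq fp}.

As $|\Gamma\times\cZ|\le(nK)^{Cn}$, the total cost is at most $\exp(Cn\log(nK))$. Take $h$ of order $\eps^2$. By \eqref{eq tail}, $n\le C\log^d(1/\eps)$ if $s=\omega$. Otherwise $n\le C\eps^{-4d/(s-1)}\le C\eps^{-8d/s}$.
\end{proof}

\subsection{The case without common noise}

We include this case for comparison. The argument is a Lyapunov--Schmidt reduction.

\begin{proof}[Proof of Theorem \ref{th main}(3)]
Let $E$ be the set of continuous functions $m$ on $[0,T]\times\T^d$ with $\int m_t=1$ for all $t$. For $m\in E$, let $u$ solve
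\[
\partial_tu+\Delta u-\tfrac12|Du|^2+F(t,\cdot,\pi(m_t))=0,\qquad u_T=G(\cdot,\pi(m_T)).
\]
Let $\Psi(m)\in E$ solve the Fokker--Planck equation with drift $-Du$, started from $m_0$.

The maximum principle bounds $Du$. Duhamel's formula, the bound $\|DP_t\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ and Gronwall's lemma give $\|\Psi(m)\|_\infty\le C$. For two flows $m,m'$, they also give
\[
\|Du-Du'\|_\infty+\|\Psi(m)-\Psi(m')\|_\infty\le C\|m-m'\|_\infty .
\]
The operator $\varphi\mapsto\int_0^t\dv P_{t-t'}\varphi_{t'}\,dt'$ is bounded from $L^\infty$ to $C^{1/4}([0,T]\times\T^d)$. Hence, for some $C'$,
\[
\|\Psi(m)\|_{C^{1/4}}\le C',\qquad\|\Psi(m)-\Psi(m')\|_{C^{1/4}}\le C'\|m-m'\|_\infty .
\]

Let $S$ be a Fej\'er mean in space followed by piecewise linear interpolation in time. Choose it fine enough that $\|\varphi-S\varphi\|_\infty\le\|\varphi\|_{C^{1/4}}/(2C')$. It preserves $E$, and its rank does not depend on $\eps$. For $z\in SE$, the equation $m=z+(I-S)\Psi(m)$ is a fixed point problem for a $\frac12$-contraction of $E$. Its solution $m(z)$ is $2$-Lipschitz in $z$, and
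\[
\Psi(m(z))-m(z)=S\Psi(m(z))-z .
\]

The map $z\mapsto S\Psi(m(z))$ is bounded and Lipschitz on a finite-dimensional affine space, so it has a fixed point. A search over $\eps^{-C}$ values of $z$ thus finds $m$ with $\|\Psi(m)-m\|_\infty\le\eps/C$. Each value requires $O(\log(1/\eps))$ evaluations of $\Psi$. After the Cole--Hopf transformation, an evaluation amounts to solving two linear heat equations with a H\"older continuous potential, at cost $\eps^{-C}$. The feedback $-Du$ is optimal against $\pi(m)$ and generates the flow $\Psi(m)$. It is therefore an $\eps$-equilibrium, with cost within $\eps/2$ of $\int u_0\,m_0$.
\end{proof}

\section{Lower bounds}\label{se lower}

Throughout this section,
\[
\sigma>0,\qquad G=0,\qquad m_0(x)=1+\frac1d\sum_{l=1}^d\cos x_l .
\]
Note that $\|m_0\|_s\le4$. We put $e_k(x)=e^{\ii k\cdot x}$, so that $\|e_k\|_s\le e^{|k|_1}$, and $\|e_k\|_s\le(1+|k|_1)^s$ for finite $s$. Unless stated otherwise, $C$ now denotes \emph{absolute} constants.

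\subsection{Games against nature}

A prover sends $D$ messages from a finite set $\cP$. After the $j$-th message, nature draws a uniform challenge $i_j\in\{0,\dots,M-1\}$. The first message must lie in a set $\cA_0$. If the $j$-th message is $p$, the next one must lie in a set $\cA_j(p,i_1,\dots,i_j)$. The prover wins if he can always move and his last message $p$ passes a test $\theta(p,i)\in\{0,1\}$, where $i=(i_1,\dots,i_D)$. Let $\val$ be his best probability of winning.

For an array $z=(z_{j,p})$ with entries in $[0,1]$, and with $\max\emptyset=0$, define
\[
H_{j,p}(z,i)=\max\{z_{j+1,p'}:p'\in\cA_j(p,i_1,\dots,i_j)\}\quad(j<D),\qquad H_{D,p}(z,i)=\theta(p,i).
\]
Let $\mathsf V_{j,p}(i_1,\dots,i_{j-1})$ be the best winning probability once $p$ has been sent in round $j$. It is the average over $i_j$ of $H_{j,p}(\mathsf V,i)$, and $\val=\max_{p\in\cA_0}\mathsf V_{1,p}$.

\begin{proposition}\label{pr embed}
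There are an absolute constant $C_1$ and a number $L_0(T)$ with the following property. Let $n$ be large enough in terms of $(d,s,T,\sigma)$. Fix $D$, $\cP$, $M$ and the sets $\cA_j$, with $D|\cP|\le n$ and $M\le n$. For $\vartheta\in(0,1)$, let
\[
R=\frac n\vartheta\,\max\{\|e_k\|_s:|k|_\infty\le14n^{1/d}\},\qquad\text{and let}\quad\eps\le R^{-C_1}.
\]
Then there are a number $\mathsf c\ge\eps/\vartheta$ and, for each test $\theta$, a coupling $F$ satisfying $(H_s)$ with $L=L_0$, such that:
\begin{enumerate}
\item the cost of every $\eps$-equilibrium is within $\mathsf c\,\vartheta$ of $\mathsf c\val$;
\item the function $F(t,\cdot,m)$ depends on $\theta(\cdot,i)$ for at most one sequence $i$, which is determined by $(t,m)$.
\end{enumerate}
\end{proposition}

The proof takes up the next three subsections.

\subsection{Response of the population to a weak coupling}

Let $\mathbb D$ be the closed unit disc and $\mathfrak p$ the projection of $\mathbb C$ onto $\mathbb D$. Let $\Lambda$ be a finite set of points of $2\Z^d$ with positive first coordinate, and write $\lambda_k=|k|^2$. Consider functions $f_k(t,w,\rho)$ on $[0,T]\times\mathbb D^d\times\mathbb D^\Lambda$, for $k\in\Lambda\cup\{0\}$. They are bounded by $\min(1,T^{-2})$ and complex-valued, except for $f_0$, which is real.

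Let $L_{kk'}$ be the Lipschitz constant of $f_k$ in $\rho_{k'}$. Let $A$ be large in terms of $(d,T,\sigma)$, and assume that it bounds $|\Lambda|$, all the $|k|$ and $\|e_k\|_s$, and all the Lipschitz constants of the $f_k$. For $\delta\in(0,1)$, define
\begin{equation}\label{eq F}
F(t,x,m)=\delta f_0(t,w,\rho)-2\delta\sum_{k\in\Lambda}\lambda_k^{-1}\re\Big[\overline{f_k(t,w,\rho)\,w^k}\;e_k(x)\Big],
\end{equation}
where
\[
w_l=\mathfrak p\Big(2d\,e^t\int e^{\ii x_l}\,dm\Big),\qquad\rho_k=\overline{w^k}\;\mathfrak p\Big(\delta^{-1}\int e_k\,dm\Big).
\]
Here $w^k=\prod_lw_l^{k_l}$, and negative powers of $w_l$ are read as powers of $\overline{w_l}$. The vector $w$ recovers the common noise from $m$, and $\rho$ collects the Fourier coefficients in the moving frame.

Since $|\int e_k\,d(m-m')|\le|k|\,\mathcal W_1(m,m')$, we have $\|F(t,\cdot,m)\|_s\le A^C\delta$, and the Lipschitz constant of $F$ in the sense of $(H_s)$ is at most
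\begin{equation}\label{eq lip}
2\sum_{k\in\Lambda\cup\{0\}}\ \sum_{k'\in\Lambda}\|e_k\|_s\,|k'|\,L_{kk'}+A^C\delta .
\end{equation}
Below, $e^{\ii\sigma B_t}$ denotes the vector $(e^{\ii\sigma B^l_t})_{l\le d}$.

\begin{lemma}\label{le response}
For every $\delta^3$-equilibrium, with cost $J$, there are $(\cG_t)$-adapted processes $(r_k,y_k,g_k)_{k\in\Lambda}$ with $|r_k|\le1$ such that
\begin{gather}
r_k(t)=\int_0^te^{-\lambda_k(t-u)}y_k(u)\,du,\qquad y_k(u)=\E\Big[\int_u^Te^{-\lambda_k(v-u)}g_k(v)\,dv\,\Big|\,\cG_u\Big],\label{eq linear}\\
\sup_t\E\big|g_k(t)-f_k(t,e^{\ii\sigma B_t},r(t))\big|+\Big|\frac J\delta-\E\int_0^Tf_0(t,e^{\ii\sigma B_t},r(t))\,dt\Big|\le A^C\delta^{1/2}.\label{eq response}
\end{gather}
\end{lemma}

\begin{proof}
\emph{First Step.} Let $(\alpha,\mu)$ be the equilibrium, and let $w(t),\rho(t)$ be computed from $\mu_t$. Put
\[
g_k(t)=f_k(t,w(t),\rho(t))\,w(t)^ke^{-\ii\sigma k\cdot B_t},
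\]
and define $y_k$ and $r_k$ by \eqref{eq linear}. Then $|y_k|\le1$ and $|r_k|\le1$. Set
\[
\varphi_t=-2\delta\sum_k\lambda_k^{-1}\re[\overline{g_k(t)}\,e_k],\qquad\psi_t=-2\delta\sum_k\lambda_k^{-1}\re[\overline{y_k(t)}\,e_k].
\]
Thus $F(t,X^\beta_t,\mu_t)=\delta f_0+\varphi_t(\tX^\beta_t)$ and $|D\psi|+|D^2\psi|\le A^C\delta$.

The process $W$ is a Brownian motion for $(\cG_T\vee\cH_t)_t$, and $\int e_k\,dm_0=0$. It\^o's formula therefore gives, for every control $\beta$,
\begin{equation}\label{eq ito}
\E[e_k(\tX^\beta_t)\,|\,\cG_T]=\int_0^te^{-\lambda_k(t-u)}\,\E[\beta_u\cdot De_k(\tX^\beta_u)\,|\,\cG_T]\,du .
\end{equation}
Multiply by $\overline{g_k(t)}$, integrate in $t$, and condition on $\cG_u\vee\cH_u$. Since the two filtrations are independent, we obtain
\[
J(\beta,\mu)=\delta\,\E\int_0^Tf_0\,dt+\E\int_0^T\big(\tfrac12|\beta_t|^2+\beta_t\cdot D\psi_t(\tX^\beta_t)\big)dt .
\]
Comparing $\alpha$ with the null control gives $\|\alpha\|\le A^C\delta$.

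Let $\beta^*_t=-D\psi_t(\tX^0_t)$, where $\tX^0$ is the uncontrolled process. If $\|\beta\|\le A^C\delta$, replacing $\tX^\beta$ by $\tX^0$ in the last display changes it by at most $A^C\delta^3$. Up to this error and a term independent of $\beta$, the cost is then $\frac12\|\beta-\beta^*\|^2$. Comparing $\alpha$ with $\beta^*$ gives
\[
\|\alpha-\beta^*\|\le A^C\delta^{3/2}.
\]

\emph{Second Step.} In \eqref{eq ito} with $\beta=\alpha$, replace $(\alpha,\tX^\alpha)$ by $(\beta^*,\tX^0)$ on the right. The error is at most $A^C\delta^{3/2}$ in $L^1$. The variable $\tX^0_u$ is independent of $\cG_T$ and has density $1+d^{-1}e^{-u}\sum_l\cos x_l$. As $D\psi_u\cdot De_k$ has only even frequencies,
\[
\E[\beta^*_u\cdot De_k(\tX^0_u)\,|\,\cG_T]=-\int D\psi_u\cdot De_k=-\lambda_k\int\psi_u\,e_k=\delta\,y_k(u).
\]
So $\delta^{-1}\E[e_k(\tX^\alpha_t)\,|\,\cG_T]$ is within $A^C\delta^{1/2}$ of $r_k(t)$ in $L^1$.

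Next, $2d\,e^t\,\E\exp(\ii\tX^{0,l}_t)=1$ and $\E|\tX^\alpha_t-\tX^0_t|\le A^C\delta$. Hence $w(t)$ is within $A^C\delta$ of $e^{\ii\sigma B_t}$ in $L^1$. It follows that $\E|\rho_k(t)-r_k(t)|\le A^C\delta^{1/2}$, which gives the estimate on $g_k$. Finally, $J$ differs from $\delta\,\E\int f_0\,dt$ by at most $A^C\delta^2$, which gives the estimate on $J$.
\end{proof}

\subsection{Storing a forecast in a Fourier mode}

A \emph{cell} is a frequency $k\in\Lambda$ together with the following data:
\begin{itemize}
\item an amplitude $\kappa_k\in(0,1)$;
\item a \emph{recording window} and a later \emph{payment window}, both intervals of $[0,T]$;
\item a payoff $a_k(t,w,\rho)\ge0$.
\end{itemize}
The two windows carry probability densities $\chi_k$ and $\chi_k^+$, obtained by rescaling one fixed piecewise polynomial bump of class $C^3$. With $\lambda=\lambda_k$ and $\phi=\frac12e^{-2\lambda t}\chi_k$, we choose
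\begin{equation}\label{eq cell}
f_k(t,w,\rho)=\kappa_ke^{\lambda t}\Big[\chi_k^+(t)\,a_k(t,w,\rho)+\ii\,(e^{-2\lambda t}\phi')'(t)\,e^{\lambda t}\re\rho_k\Big].
\end{equation}
The \emph{content} of the cell is $z_k(t,\rho)=\kappa_k^{-2}e^{\lambda t}\im\rho_k$. Along an equilibrium, we put
\begin{equation}\label{eq Z}
\mathbf a_k=\int\chi_k^+(t)\,a_k(t,e^{\ii\sigma B_t},r(t))\,dt,\qquad Z_k=\int\chi_k(u)\,\E[\mathbf a_k\,|\,\cG_u]\,du .
\end{equation}
Thus $Z_k$ is the average forecast of the payment during the recording window.

\begin{lemma}\label{le cell}
If $t$ lies after the recording window, and if $e^{2\lambda t}\le A$, then
\[
\E|z_k(t,r(t))-Z_k|\le\kappa_k^{-2}A^C\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq linear}, $e^{\lambda t}r_k(t)=\int_0^te^{2\lambda u}Y_u\,du$, where $Y_u=\E[\int_u^Te^{-\lambda v}g_k(v)\,dv\,|\,\cG_u]$. By \eqref{eq response}, the identities below for $Y$ and $r_k$ hold up to errors $A^C\delta^{1/2}$ in $L^1$.

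Let $\mathsf M_u=\E[\mathbf a_k\,|\,\cG_u]$ and $S_u=\int_0^ue^{2\lambda v}\mathsf M_v\,dv$. Until the end of the recording window, $\re Y_u=\kappa_k\mathsf M_u$, and hence $e^{\lambda u}\re r_k(u)=\kappa_kS_u$. Integrating by parts, and using that $\mathsf M$ is a martingale, we get for all $u$
\[
\im Y_u=\kappa_k^2\,\E\Big[\int_u^T(e^{-2\lambda v}\phi')'\,S_v\,dv\,\Big|\,\cG_u\Big]=\kappa_k^2\big(\phi(u)\mathsf M_u-e^{-2\lambda u}\phi'(u)S_u\big).
\]
This vanishes outside the recording window. A second integration by parts gives
\[
e^{\lambda t}\im r_k(t)=\kappa_k^2\int\big(e^{2\lambda u}\phi\,\mathsf M-\phi'S\big)du=2\kappa_k^2\int e^{2\lambda u}\phi\,\mathsf M\,du=\kappa_k^2Z_k.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr embed}}

Since $n$ is large, it bounds all the constants that depend only on $(d,s,T,\sigma)$. Put $\eta=\vartheta n^{-C_0}$, where $C_0$ is an absolute constant fixed at the end. We write $U\approx U'$ when $\E|U-U'|\le n^C\eta$, with $C$ independent of $C_0$. Let $[\,\cdot\,]$ be the projection onto $[0,1]$, and let $\mathfrak t(x)=(1-2|x|)^+$.

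\medskip
\emph{First Step: frequencies and challenges.} We use three \emph{slow} cells, named loop, in and out, with frequencies $(2,0,\dots,0)$, $(4,0,\dots,0)$ and $(6,0,\dots,0)$. We also use $D+1$ \emph{noise} cells, and one \emph{work} cell for each pair $(j,p)$. The work cells are numbered $c=0,\dots,D|\cP|-1$. There are at most $6n$ cells, so they can be given distinct admissible frequencies with $|k|_\infty\le14n^{1/d}$. Let
\[
t_*=\min\big(T/4,\ 1/\max_k\lambda_k\big),\qquad\Delta=\frac{t_*}{3(D+2)},\qquad s_j=3j\Delta .
\]
Noise and work cells will be used only before $t_*$. So every factor $e^{\lambda_kt}$ that we meet is bounded in terms of $T$.

Let $M_j=M$ for $j\le D$ and $M_{D+1}=D|\cP|$. Choose an integer $K\le R^C$ such that the density of $K\sigma B^1_\Delta$ modulo $2\pi$ is uniformly within $\eta$ of $1$. With $\{\cdot\}$ the fractional part, define
\[
I_j=\big\lfloor M_j\{K\sigma B^1_{s_j}/2\pi\}\big\rfloor,\qquad1\le j\le D+1 .
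\]
Then $I_j$ is $\cG_{s_j}$-measurable, and
\begin{equation}\label{eq uniform}
\big|M_j\,\mathbb P(I_j=i\,|\,\cG_{s_j-\Delta})-1\big|\le\eta\qquad(0\le i<M_j).
\end{equation}
The vector $I=(I_1,\dots,I_D)$ plays the role of the challenges. The last variable $\xi=I_{D+1}$ selects the work cell that will be amplified.

Choose $R^C$-Lipschitz functions $\zeta_j:\mathbb D\to[0,1]$ such that $\zeta_j(e^{2\pi\ii u})=\lfloor M_ju\rfloor/M_j$ for all $u\in[0,1)$ outside a set of measure $\eta$. Then choose $\tau\le\Delta/2$, with $1/\tau\le R^C$, so small that
\begin{equation}\label{eq digit}
\E\big|\zeta_j(e^{\ii K\sigma B^1_t})-I_j/M_j\big|\le3\eta\qquad(s_j\le t\le s_j+2\tau).
\end{equation}

\emph{Second Step: the coupling.} Let $\kappa=R^{-C_2}$ and $\gamma=\kappa^{15}$, where $C_2$ is a large absolute constant. Let $\kappa_0$ be a small constant depending only on $T$. The cells are as follows.
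\[
\begin{array}{l|c|c|c}
\text{cell}&\text{amplitude}&\text{recording window}&\text{payment window}\\\hline
\text{noise }j&\kappa&[s_j,\,s_j+\tau]&[s_j+\tau,\,s_j+2\tau]\\
\text{work }(j,p)&\kappa^3&[s_{j-1},\,s_{j-1}+\Delta]&[t_*-\Delta,\,t_*]\\
\text{in}&\kappa^7&[t_*-2\Delta,\,t_*-\Delta]&[t_*-\Delta,\,t_*]\\
\text{loop}&\kappa_0&[T/4,\,T/2]&[T/2,\,T]\\
\text{out}&\kappa&[t_*-2\Delta,\,t_*-\Delta]&[T/2,\,T]
\end{array}
\]
Write $z^{(j)}$ for the content of the $j$-th noise cell, and $z$ for the array of contents of the work cells. The payoffs are
\begin{align*}
a^{(j)}&=\zeta_j(w_1^K)&&\text{(noise cell $j$)},\\
a_c&=M_{D+1}\,\mathfrak t\big(M_{D+1}z^{(D+1)}-c\big)\,[z_{\rm out}]&&\text{(work cell $c$)},\\
a_{\rm in}&=\sum_{i_1,\dots,i_{D+1}}\ \prod_{j=1}^{D+1}\mathfrak t\big(M_jz^{(j)}-i_j\big)\;H_{i_{D+1}}\big([z],(i_1,\dots,i_D)\big),\\
a_{\rm loop}&=[(1-\gamma)z_{\rm loop}+\gamma z_{\rm in}],\qquad a_{\rm out}=[z_{\rm loop}].
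\end{align*}
The terms of $a_{\rm in}$ have disjoint supports, so assertion (2) holds. All the payoffs lie in $[0,n]$ and are $n^C$-Lipschitz in the contents. Each one uses only cells whose recording window has closed. Finally, with $\chi^+$ the density on $[t_*-\Delta,t_*]$, let
\[
f_0=\kappa^7\chi^+(t)\max_{p\in\cA_0}[z_{1,p}].
\]
We define $F$ by \eqref{eq F} and \eqref{eq cell}, with $\delta=\eps^{1/3}$.

Let us check $(H_s)$. Reading a cell of amplitude $\kappa_{k'}$ costs a factor $\kappa_{k'}^{-2}$. The amplitudes were chosen so that all the resulting ratios are small:
\[
\kappa/\kappa_0^2,\qquad\kappa^3/\kappa^2,\qquad\kappa^7/\kappa^6,\qquad\kappa^7/\kappa^2,\qquad\gamma/\kappa^{14}.
\]
Hence $L_{kk'}\le R^C\kappa$ with $C$ independent of $C_2$, except when $k$ and $k'$ are both the loop cell. That one term contributes to \eqref{eq lip} a constant depending only on $T$. For $\kappa_0$ small and $C_2$ large, the $f_k$ obey the required bound, and the other terms of the sum in \eqref{eq lip} contribute at most $1$.

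We may take $A=\kappa^{-C}$. Since $\delta\le R^{-C_1/3}$, a large $C_1$ ensures $(H_s)$ with some $L_0(T)$. It also makes the errors in Lemmas \ref{le response} and \ref{le cell} smaller than $\gamma\eta$.

\medskip
\emph{Third Step: amplification.} Fix an $\eps$-equilibrium. By Lemma \ref{le cell}, the contents appearing in each payoff may be replaced by the variables \eqref{eq Z}, at a cost $n^C\gamma\eta$ in $L^1$.

By \eqref{eq digit} and the $\cG_{s_j}$-measurability of $I_j$, we have $Z^{(j)}\approx I_j/M_j$. Let $Z$ be the array $(Z_{j,p})$, which is $\cG_{s_D}$-measurable. Then
\[
\mathbf a_{\rm in}\approx\Xi:=H_\xi([Z],I).
\]
The variable $\Xi$ is known at time $s_{D+1}=t_*-3\Delta$, before the in and out cells start recording. Hence $Z_{\rm in}\approx\Xi$.

Now let $\mathcal KU=\int\chi_{\rm loop}(u)\,\E[U\,|\,\cG_u]\,du$. This operator has norm at most $1$ on $L^1$. The variable $Z_{\rm in}$ lies in $[0,1]$ and is $\cG_{T/4}$-measurable, so $Z_{\rm in}=\mathcal K[Z_{\rm in}]$. On the other hand, $Z_{\rm loop}$ equals $\mathcal K[(1-\gamma)Z_{\rm loop}+\gamma Z_{\rm in}]$ up to $n^C\gamma\eta$. Therefore
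\[
\E|Z_{\rm loop}-Z_{\rm in}|\le(1-\gamma)\,\E|Z_{\rm loop}-Z_{\rm in}|+n^C\gamma\eta .
\]
Dividing by $\gamma$ gives $Z_{\rm loop}\approx\Xi$. Thus the weak signal of the in cell has been restored. It follows that $\mathbf a_{\rm out}\approx\Xi$, and then $Z_{\rm out}\approx\Xi$.

\medskip
\emph{Fourth Step: dynamic programming.} For a work cell $c$, the previous step gives
\[
\mathbf a_c\approx M_{D+1}\mathbf 1_{\{\xi=c\}}H_c([Z],I).
\]
Since $H_c([Z],I)$ is $\cG_{s_{D+1}-\Delta}$-measurable, we can average out $\xi$ by \eqref{eq uniform}. This yields, simultaneously for all the work cells,
\[
Z_{j,p}\approx\int\chi_{j,p}(u)\,\E\big[H_{j,p}([Z],I)\,\big|\,\cG_u\big]\,du .
\]
Let $\mathsf e_j=\E\max_p|Z_{j,p}-\mathsf V_{j,p}(I_1,\dots,I_{j-1})|$ and $\mathsf e_{D+1}=0$. The density $\chi_{j,p}$ does not depend on $p$. During its window, $I_1,\dots,I_{j-1}$ are known, and $I_j$ is conditionally uniform up to the error in \eqref{eq uniform}. Also $H_{j,p}$ is $1$-Lipschitz in $(z_{j+1,p'})_{p'}$ for the supremum norm. Consequently
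\[
\mathsf e_j\le\mathsf e_{j+1}+n^C\eta,\qquad\text{and so}\qquad\mathsf e_1\le n^C\eta .
\]
Put $\mathsf c=\delta\kappa^7$. By \eqref{eq response} and the definition of $f_0$, we get $|J/\mathsf c-\val|\le n^C\eta$. This is at most $\vartheta$ for $C_0\ge C$. Finally $\eps=\delta^3\le\mathsf c\,\vartheta$ for $C_1$ large. \hfill$\Box$

\subsection{Hard instances}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th main}]
\emph{First Step: a hidden bit.} Let $q\ge3$ be prime. Consider the tree of depth $D$ in which the children of a node are indexed by $i\in\mathbb F_q\setminus\{0\}$. Label the root by a bit $\mathsf b\in\{0,1\}\subset\mathbb F_q$. Each inner node, with label $\ell$, draws an independent uniform slope $\ell'\in\mathbb F_q$ and gives the label $\ell+\ell'i$ to its child $i$.

We claim that the joint law of the labels of any set of fewer than $2^D$ leaves does not depend on the label of the root. This is clear for $D=0$. For $D\ge1$, at most one child of the root has $2^{D-1}$ or more of these leaves below it. The label of that child is uniform. The subtrees are independent given the labels of the children, and by induction the leaves below the other children do not depend on these labels. This proves the claim.

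It follows that each transcript of an adaptive algorithm reading fewer than $2^D$ leaves has the same probability under both values of $\mathsf b$. Such an algorithm guesses a uniform $\mathsf b$ with probability at most $1/2$.

\emph{Second Step: the game.} Messages are affine maps $p:\mathbb F_q\to\mathbb F_q$, and challenges are nonzero elements of $\mathbb F_q$. The first message must satisfy $p(0)=0$. After a message $p$ and a challenge $i_j$, the next message $p'$ must satisfy $p'(0)=p(i_j)$. The last message passes the test if $p(i_D)$ is the label of the leaf $(i_1,\dots,i_D)$.

If $\mathsf b=0$, the prover sends the true maps, and $\val=1$. If $p(0)$ is not the label of the current node, then $p$ agrees with the true map at no more than one challenge. So $\mathsf b=1$ implies
\[
\val\le1-\Big(1-\frac1{q-1}\Big)^D\le1-4^{-D/(q-1)}.
\]

Apply Proposition \ref{pr embed} with $n=Dq^2$ and $\vartheta=\frac15\,4^{-D/(q-1)}$. A number within $\eps$ of the cost of an $\eps$-equilibrium gives $\val$ to within $2\vartheta$, and so reveals $\mathsf b$. Each evaluation of $F$ reads at most one leaf. Hence
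\[
Q(\eps)\ge2^D\qquad\text{whenever}\qquad\eps\le R^{-C_1}.
\]

\emph{Third Step: parameters.} For an integer $s\ge d+1$, take $D=q-1$. Then $R\le C'q^{6s/d}$ with $C'=C'(d,s)$. By Bertrand's postulate, we may choose $q$ within a factor $2$ of $\eps^{-d/(7C_1s)}$. For small $\eps$, this gives (1) with $c_0=1/(8C_1)$.

For $s=\omega$ and $d\ge2$, let $\mathsf l=\log(1/\eps)$. Take $q\in[\mathsf l^{(d-1)/3},2\mathsf l^{(d-1)/3}]$ and $D=\lfloor c\,q\,\mathsf l\rfloor$, with $c>0$ small. Then $n\le8c\,\mathsf l^d$, and
\[
R\le5n\,4^{2c\mathsf l}\exp\big(14d\,n^{1/d}\big)\le\eps^{-1/C_1}
\]
if $c$ is small enough in terms of $d$. As $D$ is of order $\mathsf l^{(d+2)/3}$, this gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co pspace}]
We reduce from the truth of quantified Boolean formulas in conjunctive normal form. We may assume that each variable occurs at most three times. Indeed, it suffices to replace the occurrences of a variable by innermost existential copies, tied to it by a cycle of implications.

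For such a formula, Shen's protocol \cite{Shen} has a polynomial number $D$ of rounds and works over $\mathbb F_q$ for any prime $q\ge6D$. In each round the prover sends a univariate polynomial of degree at most $3$, and the verifier replies with a uniform element of $\mathbb F_q$. Each check takes polynomial time and involves only the challenges and at most two consecutive messages. The best acceptance probability is $1$ for a true formula and at most $3D/q\le1/2$ for a false one.

This is a game against nature with $|\cP|=q^4$ and $M=q$. Take $q\le12D$, and apply Proposition \ref{pr embed} with $\vartheta=1/10$. As $s$ is finite, $R$ and $1/\eps$ are polynomial in the size of the formula. Taking the $\zeta_j$ of the form $|w|$ times a piecewise linear function of $\arg w$, the coupling is explicit and computable in polynomial time, since $a_{\rm in}$ has at most one nonzero term. Comparing the output with $\frac34\mathsf c$ decides the formula.
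\end{proof}

\section{Appendix}

\subsection{Regularity estimates for the scheme}

We return to the notation of Section \ref{se conv}. Let $s-1=\omega$ when $s=\omega$.

\begin{lemma}\label{le reg}
There are $r\in(0,1/2]$ and $C$, depending only on $(d,T,L)$, such that for all $t$
\[
\sum_{|a|\le s-1}\frac{r^{|a|}}{a!}\Big(\|\partial^aDv_t\|_\infty+\|\partial^a\tmu_t\|_\infty\Big)\le C .
\]
Consequently $\|\tmu_t-\Pi\tmu_t\|_2\le C_sN^{1-s}$ for finite $s$, and $\|\tmu_t-\Pi\tmu_t\|_2\le Ce^{-rN/2}$ for $s=\omega$.
\end{lemma}

\begin{proof}
Fix a finite order $\ell\le s-1$ and let $\|\varphi\|=\sum_{|a|\le\ell}r^{|a|}\|\partial^a\varphi\|_\infty/a!$. For vector fields, we sum over the components. No constant below depends on $\ell$.

Leibniz' rule gives $\|\varphi\varphi'\|\le\|\varphi\|\|\varphi'\|$. We also have $\|D\varphi\|\le\|\varphi\|_s$, because $jr^{j-1}\le1$ for all $j\ge1$. The Gaussian bounds $\|\partial^aP_t\varphi\|_\infty\le\sqrt{a!}\,(2t)^{-|a|/2}\|\varphi\|_\infty$ yield
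\[
\|DP_t\varphi\|\le d\,t^{-1/2}\|\varphi\|,\qquad\text{and}\qquad\|P_\tau\varphi\|\le2\|\varphi\|_\infty\quad\text{if }r\le c_d\sqrt\tau .
\]
By the maximum principle, $\sum_l\|\partial_lv_t\|_\infty\le M:=L(1+T)$.

Let $\E_t$ be the expectation for the chain $(b_j,z_j)$ started from its state at time $t$. For $t<t'$, Duhamel's formula reads
\[
v_t=\E_t\Big[P_{t'-t}v_{t'}+h\sum_{t\le t_j<t'}P_{t_j-t}F_j(b_j,z_j)-\frac12\int_t^{t'}P_{u-t}|Dv_u|^2\,du\Big].
\]
Let $Y(t)$ be the supremum of $\|Dv_u\|$ over all $u\ge t$ and all states. Take $t'=\min(t+\tau,T)$ and apply $D$. The first term has norm at most $2M$: use the bound on $P_\tau$ if $t'=t+\tau$, and the bound on $G$ otherwise. The second term has norm at most $M$. Hence
\[
Y(t)\le3M+d\sqrt\tau\,Y(t)^2 .
\]
Choose $\tau$ with $25Md\sqrt\tau\le1$, and then $r\le\min(1/2,c_d\sqrt\tau)$. Then $Y(t)\le5M$ implies $Y(t)\le4M$.

Now $Y(T)\le M$. As $t$ decreases, $Y$ is continuous except for jumps of size at most $hL\le M$ at the times $t_j$, because averaging does not increase the norm. Therefore $Y\le4M$ on $[0,T]$.

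The density solves the linear Volterra equation
\[
\tmu_t=P_tm_0+\int_0^t\dv P_{t-u}(\tmu_u\,Dv_u)\,du .
\]
Its kernel has norm at most $4Md\,(t-u)^{-1/2}$, so its Picard series converges and $\|\tmu_t\|\le C$. Letting $\ell$ increase to $s-1$ proves the first assertion.

The bound on the tail follows from Parseval's identity for finite $s$. For $s=\omega$, it follows from $e^{r|k|_\infty}|\int e_k\,\tmu_t|\le C$.
\end{proof}

\end{document}
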